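\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=all]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\bbar}{\overline}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{$h$-principle for singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an existence $h$-principle for symplectic forms on compact stratified spaces of arbitrary depth. The forms are conical along every stratum, with contact links. Suppose that each stratum of dimension greater than two has dimension at least six, and has a stratum of codimension at least four in its closure. Then such a form exists in a given cohomology class if and only if
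\begin{enumerate}
\item the space has a stratified almost complex structure, and
\item the class has positive volume on the closure of every stratum, oriented by that structure.
\end{enumerate}
The theorem also holds relative to a closed union of strata. The codimension hypothesis can always be met by declaring finitely many points to be strata. For integral classes we obtain Whitney stratified symplectic subvarieties of projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Gromov's $h$-principle produces a symplectic form, in any cohomology class, on every open almost complex manifold \cite{Gr,EMi}. Gromov also asked for a singular counterpart of symplectic manifolds and submanifolds \cite[p.~343]{Gr}. Several are now available, among them the stratified symplectic spaces of Sjamaar--Lerman \cite{SL} and the normal crossings varieties of Farajzadeh Tehrani--McLean--Zinger \cite{FMZ}. Motivated by Gromov's question, and by a question of Sullivan on forms over stratified sets \cite{Su}, Mj and Sen set up the $h$-principle on stratified spaces \cite{MS1}. They also showed that a stratified space with an integral symplectic form embeds in projective space \cite{MS2}; see also \cite{Ya}. In the embedding theorem the form is part of the hypothesis. The subject of this paper is its existence.

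\begin{qn}\label{qn-main}
Which compact stratified spaces are singular symplectic varieties, and in which cohomology classes?
\end{qn}

The sheaf-theoretic $h$-principle of \cite{MS1} does not apply here, because it assumes flexibility on each stratum. Symplectic forms are not flexible. Once the form is chosen near the frontier of a stratum, the rest of the stratum is a compact manifold with a prescribed germ along its boundary and a prescribed total volume. In general, holomorphic curves obstruct this extension problem. We show that the singularities themselves can be used to remove every obstruction other than the volume.

\medskip
\noindent{\bf Terminology and examples:} Precise definitions are in Section \ref{sec-forms}.
\begin{enumerate}
\item A \emph{conical symplectic form} on $X$ consists of a symplectic form $\om_L$ on each stratum $L$, such that near each lower stratum $S$
\[\om_L=\pi_S^*\om_S+d(x_S\alpha).\]
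Here $\pi_S$ is the tubular projection, $x_S$ is the radial function, and $\alpha$ is a $1$-form on the link bundle which is contact on each fiber. Locally, $X$ is thus a family of symplectic cones over a symplectic ball, as is the case for symplectic quotients \cite{SL}.
\item A \emph{formal structure} consists of an almost complex structure on each stratum, such that the tubular projections and radial dilations are holomorphic. It orients the strata.
\item For an example of depth two, take a compact manifold $W$ and a fiber bundle $\p W\to S$, and collapse the fibers. If $S$ is a point, a conical symplectic form amounts to a symplectic form on $W$ with concave contact boundary.
\item \emph{Caveat:} Some condition along the frontier is essential. Without one, Gromov's theorem would apply to each non-compact stratum separately. Also, all our forms are real; we do not consider holomorphic symplectic varieties.
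\end{enumerate}

\subsection{Statement of results}
Throughout, $X$ is a compact stratified space whose strata are connected and of even dimension. Call a stratum $L$ \emph{soft} if $\dim L\le 2$, or if $\dim L\ge 6$ and $\bbar L$ contains a stratum of dimension at most $\dim L-4$.

\begin{theorem}\label{thm-main}
Let $J$ be a formal structure on $X$ and let $a\in H^2(X;\R)$. Let $A\subset X$ be a closed, possibly empty, union of strata, with a conical symplectic form that tames $J$ and represents $a|_A$. Suppose that every stratum outside $A$ is soft. The following are equivalent.
\begin{enumerate}
\item The form on $A$ extends to a conical symplectic form on $X$ that represents $a$ and tames a formal structure homotopic to $J$ relative to $A$.
\item $\langle a^n,[\bbar L]\rangle>0$ for every stratum $L\not\subset A$ of dimension $2n>0$.
\end{enumerate}
\end{theorem}

Every conical symplectic form tames a formal structure (Proposition \ref{prop-nec}), so nothing is lost by assuming that $J$ exists. Condition (2) resembles the Nakai--Moishezon criterion, with the stratum closures as the only subvarieties to be tested.

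To \emph{mark} a point is to declare it a stratum. This does not change the underlying space, and it makes a stratum of dimension at least six soft.

\begin{cor}\label{cor-main}
Suppose that $X$ has no stratum of dimension four, that it has a formal structure, and that $\langle a^n,[\bbar L]\rangle>0$ for every stratum $L$ of dimension $2n>0$. After marking at most one point in each stratum, $X$ has a conical symplectic form in the class $a$. If $a$ is integral, then $X$ with this form is isomorphic to a Whitney stratified subset of some $\CP^N$ with the Fubini--Study form.
\end{cor}

As in \cite{MS1}, the problem separates into a part normal to the strata and a part along them. The normal part is solved by the foliated contact $h$-principle of Borman--Eliashberg--Murphy \cite{BEM}. The other part is the following theorem. An \emph{overtwisted end} of $(V,\om)$ is a closed subset of $V$ identified with $((-\infty,0]\times Q,\,d(e^t\alpha))$, where $(Q,\alpha)$ is a compact contact ball with overtwisted interior. Its volume is finite, and may be arbitrarily small.

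\begin{theorem}\label{thm-end}
Let $(V,J)$ be a connected almost complex manifold without boundary, of dimension $2n\ge6$. Let $\om_0$ be a closed $2$-form that tames $J$ outside a compact set, has an overtwisted end, and satisfies $\int_V\om_0^n>0$. Then there are a compactly supported $1$-form $\beta$, and a compactly supported homotopy from $J$ to some $J'$, such that $\om_0+d\beta$ tames $J'$.
\end{theorem}

The closest earlier work is that of Eliashberg and Murphy \cite{EMu}, on which we rely. They construct symplectic cobordisms with an overtwisted concave boundary. From these they obtain forms with one conical point on manifolds with convex contact boundary. They also obtain such forms on connected sums with a closed symplectic manifold $(M,\om)$, in classes $a+C[\om]$ with $C$ large. Their construction needs boundaries of contact type and does not control the ratio of their sizes. In Theorem \ref{thm-end} the germ at the boundary is arbitrary and the volume is fixed, as the induction over strata requires. Our main idea is to solve small local problems at the cost of creating convex spheres, and then to glue these spheres into Darboux balls elsewhere in the same manifold. This operation conserves volume exactly.

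The results have three limitations.
\begin{enumerate}
\item The links of dimension at least three that we construct are overtwisted, so the singularities are not those of K\"ahler varieties.
\item We prove existence, and make no parametric statement.
\item Theorem \ref{thm-main} is false without softness (Section \ref{sec-sharp}). For closed strata of dimension at least six, the unmarked statement is the existence problem for closed symplectic manifolds, which we leave open.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec-forms} defines conical forms and formal structures, and proves the necessary conditions. Section \ref{sec-tools} states the known results that we use. Section \ref{sec-local} solves the local extension problem with convex spheres allowed. Section \ref{sec-end} removes these spheres and proves Theorem \ref{thm-end}. Section \ref{sec-hprin} proves Theorem \ref{thm-main}, and Section \ref{sec-app} deduces Corollary \ref{cor-main}.

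\section{Stratified spaces and conical forms}\label{sec-forms}

\subsection{Tubes}
Stratified spaces are abstractly stratified in the sense of Thom and Mather; see \cite[Section 2.1]{MS1}. We write $S<L$ if $S\subset\bbar L\setminus L$. We describe the tubes by means of the resolution of $X$ into manifolds with fibered corners \cite{ALMP,DLR}, which we fix once and for all.

Each stratum $L$ is the interior of a compact manifold with corners $\wh L$. Its boundary is a union of possibly disconnected faces $\p_S\wh L$, one for each $S<L$. Each face has a collar $U_S=\p_S\wh L\times[0,1)$, with last coordinate $x_S$. It also has a fiber bundle $\pi_S:\p_S\wh L\to\wh S$, which we extend to $U_S$ independently of $x_S$. Collars of incomparable strata are disjoint. For $S<T<L$:
\begin{enumerate}
\item $U_S\cap U_T=(\p_S\wh L\cap\p_T\wh L)\times[0,1)^2$, with coordinates $(x_S,x_T)$;
\item this set is the preimage under $\pi_T$ of the collar $U_S\subset \wh T$, and on it $\pi_T$ is a product map which is the identity in $x_S$;
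\item $\pi_S\circ\pi_T=\pi_S$ on this set.
\end{enumerate}
The space $X$ is obtained by gluing the $\wh L$ along the maps $\pi_S$. The fiber of $\p_S\wh L\to\wh S$ is the resolved link. It has odd dimension $\dim L-\dim S-1$, and its boundary lies in the faces of the strata $T$ with $S<T<L$.

Put $Z_S=x_S\,\p/\p x_S$. A function or form on $\wh L$ is \emph{collared} if near each face it is pulled back from that face. Fix a function $\kappa$ on $[0,1)$ with $\kappa(x)=x$ near $0$, $\kappa=1$ near $1$, and $\kappa>0$ on $(0,1)$. Put $y_L=\prod_{S<L}\kappa(x_S)$, a smooth function on $\wh L$.

A \emph{controlled form} on $X$ is a family of smooth forms $\eta_L$ on the $\wh L$ with $\eta_L=\pi_S^*\eta_S$ near each face. Controlled forms extend from closed unions of strata to $X$. They compute $H^*(X;\R)$ \cite{Ve}.

\subsection{Formal structures}
\begin{defn}
A \emph{controlled endomorphism} is a family of smooth endomorphisms $B_L$ of the bundles $TL$ such that, near each face $\p_S\wh L$, the endomorphism $B_L$ is $Z_S$-invariant and $d\pi_S\circ B_L=B_S\circ d\pi_S$. A \emph{formal structure} is a controlled endomorphism $J$ with $J^2=-1$. In a homotopy, the neighborhoods of the faces are taken independent of the parameter.
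\end{defn}

\begin{lemma}\label{lem-hep}
Let $J$ be a formal structure on $X$. Every homotopy of its restriction to a closed union of strata extends to a homotopy of $J$.
\end{lemma}
\begin{proof}
A homotopy $J_t$ solves $\dot J_t=[B_t,J_t]$ with $B_t=\frac12J_t\dot J_t$, and $B_t$ is controlled. Conversely, this equation preserves formal structures for any controlled $B_t$. So it suffices to extend $B_t$, one stratum $L$ at a time.

Given a point of $\p\wh L$, let $T$ be the largest stratum whose face contains it. A neighborhood of the point is the product of an open subset of $\wh T$, an $x_T$-interval, and a chart of the fiber, compatibly with the collars. Extend the endomorphism of $TT$ by zero on the last two factors. Now patch these local extensions with a collared partition of unity.
\end{proof}

\subsection{Conical symplectic forms}
\begin{defn}\label{def-conical}
A \emph{conical symplectic form} is a family of smooth closed $2$-forms $\om_L$ on the $\wh L$, non-degenerate on $L$, with the following property. For each $S<L$ there is a $1$-form $\alpha_{SL}$ on $\p_S\wh L$, contact on the interior of each fiber over $S$, such that the forms $\mu_{SL}=x_S\alpha_{SL}$ satisfy
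\begin{align}
\om_L&=\pi_S^*\om_S+d\mu_{SL}&&\text{near }\p_S\wh L,\label{eq-cone}\\
\mu_{SL}&=\pi_T^*\mu_{ST}+\mu_{TL}&&\text{near }\p_S\wh L\cap\p_T\wh L,\quad S<T<L.\label{eq-cocycle}
\end{align}
It \emph{tames} $J$ if $\om_L(v,J_Lv)>0$ for all $L$ and all non-zero $v\in TL$.
\end{defn}

Equation \eqref{eq-cocycle} implies the following homogeneity.
\begin{equation}\label{eq-homog}
\text{For $R<T<L$, near $\p_R\wh L$ the form $\alpha_{TL}/x_R$ is pulled back from the corner.}
\end{equation}
It also allows us to choose, inductively, $1$-forms $\nu_L$ on the $\wh L$ with
\begin{equation}\label{eq-nu}
\nu_L=\pi_S^*\nu_S+\mu_{SL}\quad\text{near }\p_S\wh L.
\end{equation}
Then $\om-d\nu$ is a closed controlled form. Two choices of $\nu$ differ by a controlled form, so $[\om]:=[\om-d\nu]\in H^2(X;\R)$ is well defined.

If $\eta$ is any closed controlled $2$-form and $L$ is oriented of dimension $2n>0$, then
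\begin{equation}\label{eq-stokes}
\int_L(\eta_L+d\nu_L)^n=\int_L\eta_L^n=\langle[\eta]^n,[\bbar L]\rangle .
\end{equation}
Indeed, the boundary term in Stokes' theorem on $\p_S\wh L$ is a $(2n-1)$-form pulled back from $\wh S$, so it vanishes.

Near a face, the fibers of $\pi_S$ in $U_S$ are $J$-invariant. We say that $\mu_{SL}$ is \emph{positive} if $d\mu_{SL}$ tames $J$ on these fibers, at the points of $L$ near $\p_S\wh L$. This holds whenever $\om$ tames $J$. The next lemma is a converse, stated so as to apply to partially constructed forms.

\begin{lemma}\label{lem-corner}
Let $p\in\p\wh L$ lie in exactly the faces of $S_1<\dots<S_k$. Put $S_{k+1}=L$, $\pi_j=\pi_{S_j}$ and $\pi_{k+1}=\mathrm{id}$. Suppose that the forms $\mu_j=\mu_{S_jS_{j+1}}$ are defined for $i\le j\le k$, are positive, and satisfy \eqref{eq-homog}. Then near $p$ the form $\Omega=\sum_{j=i}^k\pi_{j+1}^*d\mu_j$ tames $J$ on the fibers of $\pi_i$. If $i=1$ and $\om_{S_1}$ tames $J$, then $\pi_1^*\om_{S_1}+\Omega$ tames $J$ near $p$.
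\end{lemma}
\begin{proof}
Write $x_j=x_{S_j}$. Near $p$ and its projections, use Riemannian metrics that are translation invariant in the coordinates $\log x_j$. For $v\in TL$, put $v_j=d\pi_j(v)$. The quadratic form $d\mu_j(\cdot,J\cdot)/(x_1\cdots x_j)$ is translation invariant, and it is positive on $\ker d\pi_j$. Hence there are constants $c,C>0$ such that near $p$
\[d\mu_j(v_{j+1},Jv_{j+1})\ge x_1\cdots x_j\,\big(c|v_{j+1}|^2-C|v_j|^2\big).\]
Sum these inequalities over $j\ge i$, and suppose that all $x_j<c/C$. The coefficient of each $|v_j|^2$ with $j>i$ is then positive. For the first assertion $v_i=0$. For the second, the remaining term $-Cx_1|v_1|^2$ is dominated by $\om_{S_1}(v_1,Jv_1)$ when $x_1$ is small.
\end{proof}

\begin{prop}\label{prop-nec}
A conical symplectic form $\om$ tames a formal structure, and $\langle[\om]^n,[\bbar L]\rangle>0$ for every stratum $L$ of dimension $2n>0$.
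\end{prop}
\begin{proof}
Positivity is \eqref{eq-stokes}. Suppose that $J$ has been constructed on the strata below $L$. We construct $J_L$ near the faces $\p_S\wh L$, in order of decreasing $\dim S$.

At a point of $L$ near $\p_S\wh L$, consider the complex structures on the tangent space that cover $J_S$ and are tamed by $d\mu_{SL}$ on the fiber. They form a contractible set. These sets are preserved by the flows of the $Z_R$, $R\le S$, near the respective faces. By Lemma \ref{lem-corner}, the structure already chosen near the faces $T>S$ belongs to them. It therefore extends along $\p_S\wh L$, invariantly under these flows.

By Lemma \ref{lem-corner} again, $\om_L$ tames the result near $\p\wh L$. Extend it to a tame structure on $L$.
\end{proof}

\section{Flexibility on manifolds}\label{sec-tools}

Contact structures are co-oriented, and overtwistedness is meant in the sense of \cite{BEM}. The \emph{volume} of a $2$-form $\om$ in dimension $2n$ is $\int\om^n$. On $\C^m$ we write $r_j=|z_j|^2/2$, $\theta_j=\arg z_j$, $r=\sum r_j$ and $\lambda_0=\sum r_j\,d\theta_j$.

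\begin{theorem}[{\cite[Theorems 1.1, 1.2, 1.6]{BEM}; see also \cite[Section 1]{EMu}}]\label{thm-bem}
Let $Q$ have odd dimension at least three, and let $Q_0\subset Q$ be closed with non-empty connected complement.
\begin{enumerate}
\item An almost contact structure which is contact near $Q_0$ is homotopic, relative to $Q_0$, to a contact structure which is overtwisted on $Q\setminus Q_0$.
\item Let two contact structures, both overtwisted on $Q\setminus Q_0$, be joined by a path of almost contact structures fixed near $Q_0$. The path can be deformed, relative to $Q_0$ and to its ends, into a path of contact structures.
\item Consider a leafwise almost contact structure on a foliation. Suppose that it is contact near a closed set. Suppose also that on finitely many disjoint boxes $T_i\times B$ in the complement it is that of an overtwisted ball $B$, where the $T_i$ are compact transversals with boundary. If the boxes meet every leaf of the complement, the structure is homotopic to a leafwise contact structure, relative to the closed set and the boxes.
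\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CMP}]\label{thm-cmp}
If $(Q,\alpha)$ is overtwisted, then so is $(Q\times\C,\alpha+\lambda_0)$. By iteration, so is $(Q\times\C^k,\alpha+\lambda_0)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{EMu}}]\label{thm-emu}
Let $W$ be a compact connected almost symplectic cobordism of dimension $2n\ge4$ between non-empty contact manifolds. Suppose that a component of its negative boundary is overtwisted. If $n=2$, suppose the same of its positive boundary. Then $W$ is a Liouville cobordism between these contact manifolds.
\end{theorem}

By rescaling and attaching a piece of symplectization, one can prescribe the contact form on either the positive or the negative boundary of $W$. We never prescribe both.

\begin{theorem}\label{thm-gm}\leavevmode
\begin{enumerate}
\item {\rm(Gromov; see \cite[Sections 4.7 and 10.2]{EMi}.)} Let $V_0$ be a compact connected manifold. Let $\om_0$ be a closed $2$-form and $\eta$ a non-degenerate $2$-form, equal near $\p V_0$. One can add to $\om_0$ the differential of a $1$-form vanishing near $\p V_0$, and homotope $\eta$ relative to $\p V_0$, so that they agree outside a ball.
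\item {\rm(McDuff \cite{Mc1}; see \cite[Section 10.4]{EMi}.)} On a closed manifold of odd dimension, two exact $2$-forms of maximal rank which are homotopic through forms of maximal rank are homotopic through exact forms of maximal rank.
\end{enumerate}
\end{theorem}

Statement (1) is the relative $h$-principle near a polyhedron of positive codimension. One applies it to the cores of all but the top handle, in a handle decomposition relative to $\p V_0$ with a single top handle.

We also use three standard facts. A symplectic form near a closed co-oriented hypersurface is determined by its restriction and its orientation. An embedded circle in a symplectic manifold has arbitrarily small tubular neighborhoods with convex boundary. Finally, convex boundary pieces joined by an embedded arc can be joined by a Weinstein $1$-handle along that arc, after an isotopy near its ends. The new boundary is their contact connected sum \cite{We}.

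\section{The local extension problem}\label{sec-local}

\begin{defn}
Let $P$ be a compact ball of even dimension, possibly with corners. Let $\Omega$ be a closed $2$-form on $P$ which is symplectic near $\p P$. A \emph{perforation} of $\Omega$ is a symplectic form on the complement of the interiors of finitely many disjoint balls in $\Int P$, such that
\begin{enumerate}
\item it equals $\Omega$ near $\p P$;
\item each new boundary sphere is either concave and overtwisted, and is then called a \emph{source}, or convex, and is then called a \emph{sink}.
\end{enumerate}
A source is \emph{formally standard} if a tame almost complex structure extends over the removed ball. A sink is \emph{round of size $v$} if it has a collar symplectomorphic to a collar of the boundary in the round ball of volume $v$.
\end{defn}

The size of a round sink can be increased at will by attaching a piece of symplectization. The two models below are symplectic analogs of the circle models and saucers of \cite{BEM}.

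\subsection{The rotationally symmetric model}
Let $\Delta$ be an oriented closed disc, with boundary coordinate $\tau\in\R/\Z$. Let $\gamma_r$, $0\le r\le R$, be a smooth family of $1$-forms on $\Delta$. Put
\[P_n=\{r\le R\}\times\Delta\subset\C^{n-1}\times\Delta,\qquad \lambda=\lambda_0+\gamma_r .\]
We write $d\gamma_r$ for the differential on $\Delta$. Since $(d\lambda)^n=n(d\lambda_0)^{n-1}\wedge d\gamma_r$, the form $d\lambda$ is symplectic wherever $d\gamma_r>0$.

\begin{prop}\label{prop-circle}
Suppose that $d\gamma_r>0$ near $\p\Delta$ for all $r$, and that $d\gamma_R>0$ on $\Delta$. Suppose also that $\gamma_r|_{\p\Delta}=h(r)\,d\tau$, where
\begin{equation}\label{eq-star}
h(r)-(r-c)h'(r)>0\qquad(0\le r\le R)
\end{equation}
for some $c\in(0,R)$. Then $d\lambda$ has a perforation with one sink. It has no source if $n=1$, and a single, formally standard, source if $n\ge2$.
\end{prop}

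The function $h$ may be very negative for small $r$, so $\p P_n$ need not be of contact type. We gain convexity by removing a hypersurface and giving the primitive a pole along it, as one does for polarizations \cite{Bi}.

\begin{proof}
For $n=1$, remove a disc from $\Int\Delta$. On the annulus choose an area form equal to $d\gamma_0$ near $\p\Delta$, of area greater than $h(0)$. It has a primitive which equals $\gamma_0$ near $\p\Delta$ and is positive on the inner circle, oriented as a boundary component. That circle is a sink.

Let $n\ge2$. Write $(\rho,\theta)=(r_{n-1},\theta_{n-1})$, so that $P_{n-1}=\{\rho=0\}$. Let $D$ be the perforation of $P_{n-1}$ given by induction. Its form has a primitive $\lambda_D$ such that
\begin{enumerate}
\item $\lambda_D=\lambda$ near $\p P_{n-1}$;
\item $\lambda_D=e^t\alpha_+$ on a collar $(-\ep,0]\times K_+$ of the sink $(K_+,\alpha_+)$;
\item if $n\ge3$, then $\lambda_D=x\alpha$ on a collar of the source $(K,\alpha)$, with collar coordinate $x>0$.
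\end{enumerate}
For $n=2$ we have just constructed $\lambda_D$. For $n\ge3$ it exists because $H^2(D)=0$ and $H^1(\p D)=0$. Extend $D$ at the source to all small $x>0$. Extend it at the sink up to $t=t_1$, where $t_1$ will be chosen in Step 4.

\smallskip
\noindent{\bf Step 1: Thickening $D$.}
Let $N$ be the union of a neighborhood of $\p P_n$ in $P_n$, the set $D\times\{\rho<2\ep\}$ cut off at $r=R$, and the set
\[K_+\times\{-\ep<t\le t_1,\ \rho\le c+e^t\}.\]
Near $\p P_{n-1}$, the forms $\lambda$ and $\lambda_D+\rho\,d\theta$ differ by a smooth multiple of $\rho$. Interpolate between them with a cut-off function on $D$. This gives a $1$-form $\lambda_N$ on $N$, equal to $\lambda$ near $\p P_n$ and to $\lambda_D+\rho\,d\theta$ away from it. For small $\ep<c$, the form $d\lambda_N$ is symplectic. The form $\lambda_N$ is $\p_\theta$-invariant, and $\lambda_N(\p_\theta)=\rho$.

\smallskip
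\noindent{\bf Step 2: A contact hypersurface.}
On $\{\rho>0\}$ put $\Lambda=\lambda_N-c\,d\theta$, and let $Z$ be its Liouville field. Invariance gives $Z\rho=\Lambda(\p_\theta)=\rho-c$. Likewise $Zr=r-c$ near $\p P_n$, so $Z$ points outward along $\{r=R\}$.

The characteristic line of $\{r\le R\}\times\p\Delta$ is spanned by $\xi=\p_\tau-h'(r)\sum_j\p_{\theta_j}$. An outward normal $w$ of $\Delta$ satisfies $d\lambda(w,\xi)>0$, and
\[d\lambda(Z,\xi)=\Lambda(\xi)=h-(r-c)h'>0 .\]
So $Z$ points outward there too. Finally, $Zt=1$ over the collar of the sink.

Thus $Z$ is transverse to each of the three hypersurfaces
\[\p P_n\cap\{\rho\ge\ep\},\qquad (D\setminus\{t>0\})\times\{\rho=\ep\},\qquad K_+\times\{t=0,\ \ep\le\rho\le c+1\},\]
and it points to the same side of their union. Round the corners of the union to obtain a hypersurface $Q$, on which $\Lambda$ is a contact form. Discard the part of $N$ on the negative side of $Q$. Note that $\p Q=\{t=0,\rho=c+1\}$ flows under $Z$ along $\{\rho=c+e^t\}$.

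\smallskip
\noindent{\bf Step 3: Filling $Q$.}
We enlarge $Q$ to a contact manifold $\bbar Q=Q\cup Q'$ without boundary, and attach a Liouville manifold $W$ to its negative side.

If $n=2$, then $Q=D^2\times S^1$, where $S^1$ is the $\theta$-circle. Let $Q'$ be another copy, so that $\bbar Q=\p(D^3\times S^1)$. All oriented plane fields on $Q$ are homotopic. By Theorem \ref{thm-bem}(1), the contact form on $Q$ therefore extends to an overtwisted one on $\bbar Q$, in the class induced by an almost complex structure on $D^3\times S^1$. Let $W$ be $D^3\times S^1$ minus a ball. Theorem \ref{thm-emu} makes $W$ a Liouville cobordism from a formally standard overtwisted sphere to $\bbar Q$, with the given form on $\bbar Q$.

If $n\ge3$, then $Q/S^1$ is a sphere with two balls removed, so $Q\cong K\times(-\infty,0]\times S^1$. Consider the model
\[K\times\R\times S^1,\qquad \alpha+q\,d\theta,\quad q\in\R .\]
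It is overtwisted by Theorem \ref{thm-cmp}. Indeed, $\R\times S^1$ contains discs of any area, and an exact change of primitive on a disc is undone by the Reeb flow of $K$. The symplectization of the model is
\[\{x>0\}\times K\times\R\times S^1,\qquad x\alpha+p\,d\theta,\quad p=xq .\]
The end of $Q$ is the part of $\{p=\ep-c\}$ where $x$ is small. It is thereby identified with the end $q\to-\infty$ of the model.

Identify $Q$ with $\{q\le0\}$, extending this identification, and put $Q'=\{q\ge0\}$. Since $Q$ retracts into its end, its contact structure extends to an almost contact structure on $\bbar Q$ which is homotopic to the model by a compactly supported homotopy. By Theorem \ref{thm-bem}(1), the extension can be taken contact and overtwisted. By Theorem \ref{thm-bem}(2) and Gray's theorem, a compactly supported isotopy carries it to the model.

Extend the contact form from $Q$ to $\bbar Q$, so that at the end $q\to+\infty$ it is the form induced on $\{p=1\}$. Then $\bbar Q$, with this form, is a section of the symplectization. Let $W$ be the region on its negative side. For some $\delta>0$,
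\begin{equation}\label{eq-W}
W\cap\{x\le\delta\}=\{x\le\delta,\ \ep-c\le p\le1\},
\end{equation}
and $W\cap\{x\ge\delta\}$ is compact.

\smallskip
\noindent{\bf Step 4: The sink.}
Attach the piece $[0,t_1]\times Q'$ of the symplectization of $Q'$ to $W$, and to $N$ along $\{\rho=c+e^t\}$. Besides $\p P_n$, the resulting symplectic manifold has the boundary component
\[\Sigma=\{t=t_1\}=(K_+\times\{\rho\le\rho_1\})\cup Q',\qquad \rho_1=c+e^{t_1}.\]
Near $\Sigma$ use the primitive $\Lambda+c\,d\theta$. On the first part it is $e^t\alpha_++\rho\,d\theta$, which is smooth at $\rho=0$ and has outward Liouville field. At the end of $Q'$, if $n\ge 3$, it is $x\alpha+(p+c)\,d\theta$, and the field is again outward. On the remaining compact part of $Q'$ the field is outward for large $t_1$, because $\Lambda$ grows like $e^{t_1}$ while $c\,d\theta$ is fixed.

If $n=2$, then $\Sigma$ is a $3$-sphere, the manifold is $P_2$ with two balls removed, and we are done.

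\smallskip
\noindent{\bf Step 5: The source, for $n\ge3$.}
Put $\rho=p+c$. By \eqref{eq-W}, our manifold is compact apart from the set
\[\{0<x\le\delta\}\times K\times\{\rho\le\rho_1\},\qquad\text{with primitive }x\alpha+\rho\,d\theta .\]
This set meets $\Sigma$ in $\{\rho=\rho_1\}$, where its primitive agrees with that of Step 4. It lies in the symplectization of $(K\times\C,\alpha+u\,d\theta)$, where $u=\rho/x$. Fix $u_0>\rho_1/\delta$.

Let $B$ be the ball bounded by $K$, with an almost complex structure extending the one near $K$. The sphere
\[K'=\p(B\times\{u\le u_0\})=(K\times\{u\le u_0\})\cup G,\qquad G=B\times S^1,\]
inherits an almost contact structure. By Theorem \ref{thm-bem}(1), it has an overtwisted contact structure in this class, equal to $\ker(\alpha+u\,d\theta)$ near the first part. Choose a contact form on $G$ which agrees near $\p G$ with the one induced by $\{\rho=\rho_1\}$.

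Now replace the wedge $\{u_0x\le\rho\le\rho_1\}$ by the negative half of the symplectization of $G$. This closes $\Sigma$ up to a convex sphere. The only remaining end is the negative end of the symplectization of $K'$, and we truncate it to obtain a formally standard source.

The diffeomorphism in Step 3 was isotopic to the identity. So topologically we have removed from $P_n$ a ball and an unknotted $2$-disc with boundary on that ball, and have then restored the disc except for its center. The result is $P_n$ with two balls removed.
\end{proof}

\subsection{The general model}
From now on $n\ge3$. Let $\Pi=\{|z|\le5,\ |t|\le5\}\subset\C^{n-1}\times\R$. Call a smooth function $u(z,t,s)$ on $\Pi\times[0,1]$ \emph{admissible} if
\begin{enumerate}
\item $\p_su>0$ for $s=0,1$, and wherever $|z|\ge1$ or $|t|\ge1$;
\item the function $f=u(\cdot,\cdot,0)$ satisfies $|df|\le1$.
\end{enumerate}
The form $\Omega_u=d\lambda_0+du\wedge dt$ is symplectic wherever $\p_su>0$.

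\begin{prop}\label{prop-saucer}
If $u$ is admissible, then $\Omega_u$ has a perforation with a single sink, and this sink is round.
\end{prop}
\begin{proof}
We are free to change $\Omega_u$ away from the boundary. We reduce to Proposition \ref{prop-circle} in three steps.

First, flow along the characteristics of $d\lambda_0+df\wedge dt$, starting at $t=0$. This gives coordinates on $\Pi'=\{|z|\le3,\ |t|\le2\}$ in which that form is $d\lambda_0$. So we may assume that $f=0$ on $\Pi'$, and that $\p_su>0$ wherever $|z|\ge2$ or $|t|\ge1$.

Second, for small $\ep>0$ choose a function $k(r,t)<u(\cdot,\cdot,1)$ on $\Pi'$ which equals $2\ep$ near $\p\Pi'$. Choose $u'$ as follows. It equals $u$ near $s=0,1$. It increases from $0$ to $\ep$ for $s\le\frac13$, and from $k$ to $u(\cdot,\cdot,1)$ for $s\ge\frac23$. In between it depends only on $(r,t,s)$, and it is increasing in $s$ near $\p\Pi'$. In a thin collar of $\p\Pi'$, interpolate linearly between $u'$ and $u$. The form is now symplectic outside a set $\{r\le R_1\}\times\Delta$, where $\Delta$ is a disc in the $(s,t)$-plane. On this set it is $d(\lambda_0+\gamma_r)$, with $\gamma_r=u'dt$. We have $d\gamma_r>0$ near $\p\Delta$, and on all of $\Delta$ when $r\ge R_0$, for some $R_0<R_1$.

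Third, put $H(r)=\int_{\p\Delta}\gamma_r$, and choose $R_0<c<R<R_1$. Let $b\ge0$ be a smooth non-increasing function, vanishing for $r\ge c$. Put $h=\ep'-(c-r)b$ with $\ep'>0$. Then
\[h-(r-c)h'=\ep'-(c-r)^2b'>0 .\]
If $\ep'$ is small and $b$ is large on $[0,R_0]$, then $h<H$. Take a disc $\Delta'\subset\Int\Delta$. Since $h<H$, we can choose $\gamma'_r$ equal to $\gamma_r$ near $\p\Delta$, restricting to $h(r)\,d\tau$ on $\p\Delta'$, and with $d\gamma'_r>0$ on $\Delta\setminus\Int\Delta'$. For $r\ge c$ we have $h>0$, so there we can arrange $d\gamma'_r>0$ on all of $\Delta$. Interpolate linearly between $\gamma'_r$ and $\gamma_r$ for $R\le r\le R_1$. Proposition \ref{prop-circle} now applies to $\{r\le R\}\times\Delta'$.

It remains to make the sink round. Inside the ball that it bounds, remove a smaller ball, and give the new sphere the standard convex germ. Extend the almost symplectic structure over an arc joining the two spheres. The complement of a neighborhood of the spheres and the arc is a ball. Remove it too, and give its boundary an overtwisted contact structure in the induced class. Theorem \ref{thm-emu} gives a Liouville cobordism from the old sink and this new source to the standard sphere. Attach it, and then attach a piece of symplectization to make the new sink round.
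\end{proof}

\begin{cor}\label{cor-uniform}
Let $\mathcal U$ be a $C^\infty$-compact set of admissible functions. There is $v_0>0$ such that every closed form sufficiently $C^0$-close to $\{\Omega_u:u\in\mathcal U\}$ has a perforation whose only sink is round of size $v_0$.
\end{cor}
\begin{proof}
A closed form close to $\Omega_u$ is $\Omega_u+d\beta$, with $\beta$ and $d\beta$ both $C^0$-small. Let $\chi$ equal $1$ near the boundary and be supported where a fixed perforation agrees with $\Omega_u$. Adding $d(\chi\beta)$ to that perforation gives a perforation of the new form, with the same sink. Finitely many such neighborhoods cover the compact set. Let $v_0$ be the largest of their sizes.
\end{proof}

\section{The $h$-principle with an overtwisted end}\label{sec-end}

\noindent{\bf Scheme:}
\begin{enumerate}
\item We confine the failure of non-degeneracy to collars that are traversed backwards.
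\item A thin backward collar can be perforated with arbitrarily small sinks, whose total size is proportional to its thickness.
\item These sinks are glued into Darboux balls. The total volume does not change, so there is again room for the next thin collar.
\item The handles created by the gluing are cancelled, and the sources are absorbed into the overtwisted end.
\end{enumerate}

\subsection{Backward collars}
Let $Y$ be a closed $(2n-1)$-manifold, and let $\sigma$ be a symplectic form on $Y\times[-1,1]$. For $\frac12\ge b_0>b_1\ge-\frac12$, a \emph{backward collar} from $b_0$ to $b_1$ is $Y\times[0,1]$ with the pullback of $\sigma$ under a map $(y,s)\mapsto(y,u(y,s))$. Here $u(\cdot,0)=b_0$, $u(\cdot,1)=b_1$, and $\p_su>0$ for $s=0,1$. Neither the germs along the boundary nor the volume depend on $u$. The volume is negative.

\begin{lemma}\label{lem-collar}
There is a constant $C_0$, depending only on $\sigma$, with the following property. For any $b_0>b_1$ there are arbitrarily small $v>0$ for which $u$ can be chosen so that:
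\begin{enumerate}
\item the form is symplectic outside at most $C_0(b_0-b_1)/v$ balls with disjoint interiors;
\item on each of these balls it has a perforation whose only sink is round of size $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $(y,b)\in Y\times[-1,1]$ there is a chart $(z,t)$ of $Y$, centered at $y$, in which $\sigma=d\lambda_0+db\wedge dt$ at the point $(y,b)$. Choose these charts with uniform $C^\infty$ bounds.

For small $\ell>0$, take a maximal net $\{y_i\}$ in $Y$ whose spacing is a small fixed multiple of $\ell$. It has at most $C_1\ell^{1-2n}$ points. Take a partition of unity $\{\chi_i\}$, with $k$-th derivatives $O(\ell^{-k})$, such that $\chi_i$ is supported in $\{|z|,|t|\le\ell\}$ in each of our charts at $y_i$. Color the net with $m$ colors, so that the boxes $\{|z|,|t|\le5\ell\}$ at points of the same color are disjoint. The numbers $C_1$ and $m$ can be taken independent of $\ell$. Let $\chi^j$ be the sum of the functions of color $j$.

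Fix a function $\vartheta$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and fix a small $\delta>0$. Starting from a constant $f_0$, define $m$ successive layers $Y\times[0,1]$ by
\[u_j(y,s)=f_{j-1}(y)+\delta\ell\Big(\frac{s}{2m}-\vartheta(s)\chi^j(y)\Big),\qquad f_j=u_j(\cdot,1).\]
They fit together smoothly, and $f_m$ is the constant $f_0-\delta\ell/2$. Choose $\ell$ so that $2(b_0-b_1)/(\delta\ell)$ is an integer, and repeat the $m$ layers that many times, starting from $b_0$. This gives a backward collar from $b_0$ to $b_1$.

In a layer of color $j$, the form is symplectic outside the products of $[0,1]$ with the boxes at the points $y_i$ of that color. Use the chart at $(y_i,f_{j-1}(y_i))$, and divide all coordinates by $\ell$. Then $\ell^{-2}\sigma$ is within $O(\ell)$ of the standard form. The functions $(u_j-f_{j-1}(y_i))/\ell$ are bounded in $C^\infty(\Pi\times[0,1])$. If $\delta$ is small, independently of $\ell$, they lie in a fixed compact set of admissible functions.

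By Corollary \ref{cor-uniform}, for small $\ell$ each box has a perforation with a round sink of size $v=v_0\ell^{2n}$. There are at most $2C_1(b_0-b_1)/(\delta\ell^{2n})$ boxes. Take $C_0=2C_1v_0/\delta$.
\end{proof}

\subsection{Extension over a ball}
\begin{prop}\label{prop-ball}
Let $\om$ be a closed $2$-form on the ball $D$ of dimension $2n\ge6$. Suppose that $\om^n>0$ near $\p D$ and that $\mathcal V=\int_D\om^n>0$. Then $\om$ has a perforation with one source and no sink.
\end{prop}
\begin{proof}
\noindent{\bf Step 1: Reduction to backward collars.}
Let $Y=\p D$. By Theorems \ref{thm-bem}(1) and \ref{thm-gm}(2), there is a path of $1$-forms $\zeta_t$ on $Y$ such that each $d\zeta_t$ has maximal rank, $\zeta_0$ is a positive overtwisted contact form, and $d\zeta_1=\om|_Y$. Choose $\beta_t$ with $\beta_t\wedge(d\zeta_t)^{n-1}>0$, so small that $\sigma_t=d(\zeta_t+b\beta_t)$ is symplectic on $Y\times[-1,1]$.

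Let $t'$ be close to $t$, and let $\tau(b)$ pass from $t$ to $t'$ on $[0,\frac12]$, constant near the ends. Then $d(\zeta_{\tau(b)}+b\beta_{\tau(b)})$ is close to $\sigma_t$, hence symplectic. Follow this piece by a backward collar of $\sigma_{t'}$ from $\frac12$ to $0$. Start with the negative half of the symplectization of $\zeta_0$, and concatenate such pairs along a fine subdivision of $[0,1]$. We get a closed form which has the germ of $\om$ along its boundary, and which is symplectic outside finitely many backward collars. By Stokes' theorem, its volume is $\mathcal V$.

\smallskip
\noindent{\bf Step 2: Removing the backward collars.}
There is a constant $c_n>0$ with the following property. For all sufficiently small $v$, a symplectic manifold of volume at least $\mathcal V$ contains $c_n\mathcal V/v$ disjoint closed round balls of volume $v$. To see this, choose finitely many disjoint Darboux balls of total volume at least $\mathcal V/2$, and use a cubical grid in each. Only the threshold for $v$ depends on the manifold.

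Subdivide the backward collars into finitely many thinner ones, each with $C_0(b_0-b_1)\le c_n\mathcal V$. We remove them one at a time. Throughout, every source carries the whole negative half of its symplectization.

Suppose that the total volume is $\mathcal V$ at some stage. The remaining backward collars have negative volume, so their complement is a symplectic manifold of volume at least $\mathcal V$. Apply Lemma \ref{lem-collar} to one of the collars, with $v$ below the threshold of this complement, and perform the perforations. There are at most $c_n\mathcal V/v$ sinks. For each of them, remove a round ball of volume $v$ from the complement, and glue the sink to the resulting boundary sphere.

By Stokes' theorem, a perforation with one round sink of size $v$ increases the volume by exactly $v$. Removing a ball decreases it by $v$. So the total volume is again $\mathcal V$, and we can continue.

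When no backward collar is left, truncate the ends. We obtain a compact connected symplectic manifold $N$ whose boundary consists of $Y$ and of sources. With its sources filled by balls, $N$ is a connected sum of a contractible manifold with copies of $S^1\times S^{2n-1}$.

\smallskip
\noindent{\bf Step 3: Restoring the topology.}
Choose disjoint embedded circles representing a free basis of $\pi_1(N)$, and tubular neighborhoods with convex boundary $S^1\times S^{2n-2}$. Replace each neighborhood by $D^2\times S^{2n-2}$ minus a ball. This manifold is obtained from a collar of $S^1\times S^{2n-2}$ by attaching one $2$-handle. Since $SO(2n)/U(n)$ is simply connected, the almost symplectic structure extends over it. Make the new sphere overtwisted and apply Theorem \ref{thm-emu}, prescribing the contact form on $S^1\times S^{2n-2}$. Each surgery is thus performed symplectically, at the cost of one more source.

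Now join all the sources by a tree of Weinstein $1$-handles, and remove these handles. One source remains. Filling it by a ball gives a simply connected acyclic manifold. So our manifold is an $h$-cobordism, and it is diffeomorphic to $Y\times[0,1]$ relative to $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-end}}
Let $\eta$ be a $2$-form which tames $J$ and equals $\om_0$ outside a compact set. By Theorem \ref{thm-gm}(1), we may assume that $\om_0=\eta$ outside a ball $D$. Then $\om_0^n>0$ on $V\setminus D$. Joining finitely many disjoint balls to $D$ by thin tubes, we arrange that $\int_D\om_0^n>0$. Shrink the overtwisted end $E=(-\infty,0]\times Q$ so that it is disjoint from $D$ and from the modifications made so far.

Proposition \ref{prop-ball} gives a symplectic form $\om'$ on $V\setminus\Int D'$, for a ball $D'\subset\Int D$, which equals $\om_0$ outside $D$. Since $D\setminus\Int D'$ is a collar of $\p D$, we can homotope $\eta$ inside $D$ so that it equals $\om'$ outside $D'$.

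Join $\p D'$ to $\{0\}\times\Int Q$ by an arc which crosses $\p D$ once and is otherwise disjoint from $D'\cup E$. Let $E'$ be the union of $E$, $D'$, and a Weinstein $1$-handle along the arc. Identify $E'$ with $(-\infty,0]\times Q$. We use the old identification near $(-\infty,0]\times\p Q$ and for $t\ll0$, and the Liouville flow near the top.

Then $\eta=d(e^t\alpha)$ near the side and for $t\ll0$. Near the top, $\eta=d(e^t\alpha')$, where $\alpha'$ is overtwisted and equals $\alpha$ near $\p Q$. So $\eta$ defines a path of almost contact structures from $\ker\alpha$ to $\ker\alpha'$. By Theorem \ref{thm-bem}(2), it deforms to a path of contact structures. Choose contact forms $\alpha_\tau$ for them, running from $\alpha$ to $\alpha'$ and equal to $\alpha$ near $\p Q$.

If $\tau(t)$ rises from $0$ to $1$ slowly enough, on a long compact interval in $(-\infty,0)$, then $d(e^t\alpha_{\tau(t)})$ is symplectic. Use this form on $E'$ and $\om'$ elsewhere. We obtain a symplectic form $\om$ on $V$ which is homotopic to $\eta$ with compact support. This gives the homotopy of $J$.

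Finally, $\om-\om_0$ has compact support in an open set diffeomorphic to $\R^{2n}$, namely the union of $\Int E$ with a neighborhood of $D$ and the handle. Since $H^2_c(\R^{2n})=0$, it has a compactly supported primitive. \qed

\section{The $h$-principle for stratified spaces}\label{sec-hprin}

\subsection{The normal directions}
\begin{lemma}\label{lem-fiberwise}
Let $F\to B$ be a fiber bundle over a compact manifold, possibly with boundary. Suppose that the fiber is a compact manifold with corners, of odd dimension at least three. Consider a fiberwise almost contact structure which is contact near the boundaries of the fibers. It is homotopic, relative to these boundaries, to a fiberwise contact structure. The latter can be chosen to contain, over a neighborhood of each point of $B$, a constant family of overtwisted balls.
\end{lemma}
\begin{proof}
By doubling, we may assume that $B$ is closed. Let $F_0$ be a closed collar of the boundaries of the fibers, near which the structure is contact. By jet transversality, there is a function $g$ on $F$ which is not constant on any open subset of a fiber. So each component of each fiber of $F\setminus F_0$ contains a regular point of the restriction of $g$. Near it there are local sections contained in $\{g=e\}$, for all $e$ in an interval.

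By compactness, finitely many such sections, over compact discs, have interiors meeting all components of all fibers. Choosing distinct levels $e$ makes them disjoint. Thicken them to disjoint boxes. The boxes are contractible, so after a homotopy the structure on each is a constant family of overtwisted balls. Now apply Theorem \ref{thm-bem}(3).
\end{proof}

\begin{prop}\label{prop-normal}
Let $A$ be a closed union of strata with a conical symplectic form taming $J$. Let $L\not\subset A$ be a stratum with $\bbar L\setminus L\subset A$. After a homotopy of $J$ relative to $A$, there are positive forms $\mu_{SL}=x_S\alpha_{SL}$, for $S<L$, satisfying \eqref{eq-cocycle}. Formula \eqref{eq-cone} then defines a symplectic form taming $J$ outside a compact subset of $L$. If $L$ is soft and $\dim L\ge6$, this form can be taken to have an overtwisted end.
\end{prop}
\begin{proof}
We treat the strata $S<L$ in order of decreasing dimension. Suppose that the earlier forms $\mu_{TL}$ are positive and satisfy \eqref{eq-homog}, and that \eqref{eq-cocycle} holds among them. Put $F=\p_S\wh L$.

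By \eqref{eq-homog}, formula \eqref{eq-cocycle} prescribes $\alpha_{SL}$ near the faces $T$ with $S<T<L$, that is, near the boundaries of the fibers of $F$. For $S<T<T'<L$ the two prescriptions agree, since
\[\pi_T^*\mu_{ST}+\mu_{TL}=\pi_T^*\mu_{ST}+\pi_{T'}^*\mu_{TT'}+\mu_{T'L}=\pi_{T'}^*\mu_{ST'}+\mu_{T'L}.\]
By Lemma \ref{lem-corner}, the prescribed form is positive near these faces.

The restriction of $J$ to the fibers of $U_S\to \wh S$ is $Z_S$-invariant. So it defines a fiberwise almost contact structure on $F$, which we may take to be given by $\alpha_{SL}$ where that form is prescribed. Both this restriction of $J$ and the prescribed part of $\alpha_{SL}/y_S$ are independent of $x_R$ for $R<S$ and $x_R\le2\ep$, say.

Let $B\subset S$ be a compact domain containing the set where all $x_R\ge\ep$. If the fibers have dimension at least three, apply Lemma \ref{lem-fiberwise} over $B$. If they have dimension one, they are unions of oriented circles, and every fiberwise positive $1$-form is contact. In both cases we obtain the following over $B$:
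\begin{enumerate}
\item a fiberwise contact form extending the prescribed part of $\alpha_{SL}/y_S$;
\item a homotopy from the restriction of $J$ to a structure tamed by the symplectization of that form, fixed near the boundaries of the fibers.
\end{enumerate}
Pull both back under the fiberwise diffeomorphism $F\to F|_B$ which replaces each $x_R$ by a function equal to $\ep$ near $0$ and to $x_R$ for $x_R\ge2\ep$. This preserves the given data. Multiplying the form by $y_S$ gives $\alpha_{SL}$ on all of $F$, satisfying \eqref{eq-homog}.

When the fibers have dimension at least three, we are still free to choose the scale and the horizontal components of the form. We may therefore assume that $\alpha_{SL}$ is the pullback of a fixed form $\zeta$ on a product $O\times Q_1\subset F$, away from the other collars. Here $O\subset S$ is a Darboux ball and $(Q_1,\zeta)$ is an overtwisted ball.

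Next we realize the homotopy on $X$. Take its generator, as in the proof of Lemma \ref{lem-hep}. Extend it by zero on a complement to the fibers which is invariant under the $Z_R$, $R\le S$, near the respective faces. Cut it off by a function of $x_S$. The result is a controlled endomorphism on $A\cup L$, which vanishes on $A$ and near the faces already treated. It generates a homotopy of $J$, and this extends to $X$ by Lemma \ref{lem-hep}. After the homotopy, $\mu_{SL}$ is positive, and so are the earlier forms. This completes the induction.

By \eqref{eq-cocycle}, the formulas \eqref{eq-cone} agree on overlaps. By Lemma \ref{lem-corner}, the form they define tames $J$ near $\p\wh L$.

Finally, suppose that $\dim S=2k\le\dim L-4$. Over $O\times Q_1$ the form is $d(x_S\zeta+\lambda_0)$. Let $z$ be the coordinate on $O$, and put $w=z/\sqrt{x_S}$. In the coordinates $(x_S,w)$ the form is the symplectization of $(Q_1\times\C^k,\zeta+\lambda_0)$. By Theorem \ref{thm-cmp}, this contact manifold contains a compact ball $Q$ with overtwisted interior. For small $x_0$, the set $\{0<x_S\le x_0\}\times Q$ lies over $O$ and is closed in $L$. It is an overtwisted end.
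\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Homotopic formal structures give the same orientations, so (1) implies (2) by \eqref{eq-stokes}.

Assume (2). By induction, it suffices to extend the form over a stratum $L\not\subset A$ with $\bbar L\setminus L\subset A$. Let $\dim L=2n$. There is nothing to do if $n=0$. Otherwise, apply Proposition \ref{prop-normal}, and choose $\nu$ on $A\cup L$ as in \eqref{eq-nu}.

On $A$, the controlled form $\om-d\nu$ represents $a|_A$. Since controlled $1$-forms extend, it is the restriction of a closed controlled form $\eta$ representing $a$. Put $\om_0=\eta_L+d\nu_L$. Near $\p\wh L$ this is the form of Proposition \ref{prop-normal}. By \eqref{eq-stokes},
\[\int_L\om_0^n=\langle a^n,[\bbar L]\rangle>0 .\]

If $n=1$, choose an area form $\om_L$ which equals $\om_0$ outside a compact set and has the same integral. If $n\ge3$, let $\om_L$ be given by Theorem \ref{thm-end}, and extend the homotopy of $J_L$ to $X$ by Lemma \ref{lem-hep}. In both cases $\om_L=\eta_L+d(\nu_L+\beta)$ with $\beta$ compactly supported. So we have a conical symplectic form on $A\cup L$ which represents $a$ and tames the new formal structure. \qed

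\subsection{Strata that are not soft}\label{sec-sharp}
Theorem \ref{thm-main} fails for four-dimensional strata. For example, $\CP^2\#\CP^2\#\CP^2$ is almost complex and has classes of positive square, but it has no symplectic form \cite{Ta}. In higher dimensions, a frontier of codimension two is not enough.

\begin{prop}
Let $X=\CP^3\#(S^3\times S^3)$, stratified by a hyperplane $A=\CP^2$ and its complement $L$. Let $a$ be the class dual to $A$. The standard complex structure near $A$ extends to a formal structure on $X$, and $\langle a^3,[X]\rangle=1$. However, the Fubini--Study form on $A$ does not extend to a conical symplectic form on $X$.
\end{prop}
\begin{proof}
The manifold $S^3\times S^3$ is parallelizable, and $\pi_5(SO(6)/U(3))=\pi_5(\CP^3)=0$. Hence the formal structure exists.

Suppose that the extension exists. The links are circles, so by \eqref{eq-cone} the form $\om_L$ is non-degenerate up to the boundary of $\wh L$. Its restriction to $\p\wh L=S^5$ is the differential of the standard contact form. Since $H^2(\wh L)=0$, the form is exact, and by Stokes' theorem the boundary is convex. The Eliashberg--Floer--McDuff theorem \cite{Mc2} says that an exact filling of the standard contact sphere is a ball. But $\wh L$ is $S^3\times S^3$ minus a ball.
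\end{proof}

\section{Application: Symplectic subvarieties}\label{sec-app}

\subsection{Marking points}
\begin{lemma}\label{lem-mark}
Let $J$ be a formal structure, and let $p$ lie in a stratum $L$ of dimension $2k>0$. After a homotopy supported near $p$, the structure $J$ is also a formal structure for the stratification in which $p$ is marked.
\end{lemma}
\begin{proof}
Choose coordinates $w\in\C^k$ on a ball $O\subset L$ centered at $p$, with $J=i$ at $p$. Over $O$, the tube of $L$ is the product of $O$ with its fiber over $p$. The product can be chosen compatible with $x_T$, $Z_T$ and $\pi_T$ for all $T\ge L$. To get it, integrate lifts of the coordinate fields, constructed as in Lemma \ref{lem-hep}.

Pull $J$ back by $w\mapsto sw$ and let $s\to0$. This deforms $J$ to the product of $i$ with the structure on the fiber. Cut off the generator of the deformation by functions of $w$ and $x_L$. We may thus assume that $J$ is this product near $p$.

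Give $p$ the radial field $Z_p=\frac12w\,\p_w+Z_L$. Choose a radial function $x_p$ which is homogeneous of degree one in $(|w|^2,x_L)$ and equals $|w|^2$ where $x_L\le|w|^2$. Near $p$, replace $x_L$ by $x_L/|w|^2$. After shrinking the collars, these are tubes as in Section \ref{sec-forms}. The product structure is invariant under $Z_p$, and the old radial fields and projections are unchanged.
\end{proof}

\subsection{Embeddings}
The next result is the counterpart, for conical forms, of the Gromov--Tischler theorem of \cite{MS2}. Let $\om_{FS}$ be the Fubini--Study form, normalized to give lines area one.

\begin{prop}\label{prop-embed}
Let $\om$ be a conical symplectic form with integral class. There is a topological embedding $X\to\CP^N$ which is a smooth embedding on each stratum, pulls $\om_{FS}$ back to $\om$, and has Whitney stratified image.
\end{prop}
\begin{proof}
Choose $f:X\to\CP^m$ with $f^*[\om_{FS}]=[\om]$, smooth on strata and equal to $f\circ\pi_S$ near each face. Then $\om=f^*\om_{FS}+d\nu$ for some $\nu$ satisfying \eqref{eq-nu}.

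Given a stratum $T$ and a smooth function $g:\wh T\to\C$, define a continuous function $\Phi_g$ on $X$ as follows. It equals $\sqrt{y_T}\,g$ on $T$. On higher strata it is the pullback of this function by $\pi_T$, cut off in $x_T$. Elsewhere it is zero.

We claim that $\nu=\sum\Phi_g^*\lambda_0$ for finitely many collared functions $g$. Suppose that this holds on the strata below $T$. By \eqref{eq-nu}, the remainder on $T$ is $y_T$ times a collared $1$-form. Write that form as $\sum a_i\,db_i$, with $a_i,b_i$ real and collared and $a_i>0$. The functions $g_i=\sqrt{2a_i}\,e^{\sqrt{-1}\,b_i}$ then account for the remainder. This proves the claim.

For each $T$, append the functions $\Phi_g$ with $g=1$ and with $g$ the coordinates of an embedding of $\wh T$ in a real vector space. These are real, so they pull $\lambda_0$ back to zero. Together with $f$, all these functions give a map $X\to\CP^m\times\C^{N'}$ which induces $\om$. It embeds each stratum and separates distinct strata.

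Near a point of a stratum $S$, the map has the form $(F'\circ\pi_S,\sqrt{x_S}\,F'')$. Here $F'$ embeds $S$, and $F''$ is bounded away from zero. Vector fields on $S$ lift to $\wh L$ so as to annihilate each radial function near its face. The derivatives of $F''$ along these lifts are bounded, which gives Whitney's condition (a). The image of $Z_S$ is $\sqrt{x_S}\,(0,\frac12F''+O(x_S))$. This is asymptotically parallel to the secant from $\pi_S(q)$ to $q$, and together with (a) it gives condition (b).

Finally, a bounded subset of $\C^{N'}$ embeds symplectically in $(\CP^{N'},d\cdot\om_{FS})$ for a large integer $d$. Compose with the Segre--Veronese embedding of $\CP^m\times\CP^{N'}$ of bidegree $(1,d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Using Lemma \ref{lem-mark}, mark a point in each stratum that is not soft. All strata are then soft. The fundamental classes of the closures of the strata of positive dimension are unchanged. Apply Theorem \ref{thm-main} with $A=\emptyset$, and then Proposition \ref{prop-embed}.
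\end{proof}

\begin{rmk}
The varieties constructed here have no obstruction to embedding a ball other than its volume. Let $L\not\subset A$ be a soft stratum of dimension $2n\ge6$, and let $0<v<\langle a^n,[\bbar L]\rangle$. In the proof of Theorem \ref{thm-main}, first change $\om_0$ and $J$ with compact support, keeping the class, so that a neighborhood of some ball in $L$ is standard and the ball is round of volume $v$. Then apply Theorem \ref{thm-end} to the complement of that ball. The resulting stratum contains a symplectic ball of volume $v$. A notion of singular symplectic variety for which non-squeezing holds must therefore restrict the contact structures on the links.
\end{rmk}

\end{document}
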